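\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kb}{\Bbbk}
\newcommand{\GR}{\mathcal{M}}
\newcommand{\GRbar}{\overline{\mathcal{M}}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calw}{\mathcal{W}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\modu}{mod}

\title{Gabriel--Roiter segments of wild algebras and of string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the totally ordered set of Gabriel--Roiter measures of a finite dimensional algebra over an algebraically closed field. Chen proved that a hereditary algebra is wild if and only if this set has infinitely many segments, and he proposed this condition as a general characterization of wildness. We decide both implications for arbitrary algebras.

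For every wild algebra, the set of measures contains an ordered copy of the rational numbers. Hence an algebra with finitely many segments is tame. The converse is false, already for a domestic gentle algebra with four simple modules.

For string algebras, we show that the measures detect a different dividing line. A string algebra is domestic if and only if its set of measures contains no copy of the rational numbers, if and only if the closure of this set is countable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Gabriel--Roiter measure}
The Gabriel--Roiter measure of a module records how slowly a chain of indecomposable submodules can grow. It goes back to Roiter's proof of the first Brauer--Thrall conjecture \cite{Roiter} and was formalized by Gabriel \cite{Gabriel}. Ringel \cite{Ringel05,Ringel06} turned it into a tool for algebras of infinite representation type.

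Throughout, $\kb$ is an algebraically closed field and $\Lambda$ is a finite dimensional $\kb$-algebra. The measures of the finite dimensional indecomposable $\Lambda$-modules are finite sets of positive integers, and they form a countable totally ordered set $\GR(\Lambda)$. If $\Lambda$ is representation-infinite, then $\GR(\Lambda)$ begins with an increasing sequence, the take-off part, and ends with a decreasing sequence, the landing part \cite{Ringel05}. This article is about what lies in between.

\subsection{Segments and representation type}
Two elements of $\GR(\Lambda)$ belong to the same \emph{Gabriel--Roiter segment} if only finitely many elements of $\GR(\Lambda)$ lie between them. Equivalently, one is reached from the other by repeatedly passing to a direct successor.

Segments were introduced by Chen, who conjectured that their number reflects the representation type \cite{ChenPred,ChenType}. He proved in \cite{ChenType} that for a \emph{hereditary} algebra $\Lambda$,
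\begin{equation}\label{eq chen}
\Lambda \text{ is wild}\quad\Longleftrightarrow\quad \Lambda \text{ has infinitely many Gabriel--Roiter segments.}
\end{equation}
The right hand side makes sense for any Artin algebra, and Chen suggested it as a way of extending Drozd's notions of tame and wild \cite{Drozd} to that setting. This requires \eqref{eq chen} to hold for all finite dimensional $\kb$-algebras. We show that one implication always holds and that the other one fails.

\subsection{Main results}
We write $\GRbar(\Lambda)$ for the closure of $\GR(\Lambda)$ in the space of all sets of positive integers, with the product topology. Our first result has no hypothesis on the quiver, the relations or the global dimension.

\begin{theorem}\label{thm intro 1}
Let $\Lambda$ be a wild algebra. Then $\GR(\Lambda)$ contains a subset that is order-isomorphic to $\mathbb{Q}$, and $\GRbar(\Lambda)$ contains a subset that is order-isomorphic to $\mathbb{R}$. In particular, $\Lambda$ has infinitely many Gabriel--Roiter segments.
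\end{theorem}

We count the representation-finite algebras as tame. Drozd's theorem that every algebra is tame or wild \cite{Drozd} then gives the following.

\begin{corollary}
An algebra with finitely many Gabriel--Roiter segments is tame.
\end{corollary}

The next result disproves the other implication of \eqref{eq chen}.

\begin{theorem}\label{thm intro 2}
There is a gentle algebra with four simple modules and two bands that has infinitely many Gabriel--Roiter segments. This algebra is tame, and even domestic.
\end{theorem}

Thus the number of segments does not separate domestic algebras from wild ones. For string algebras, the stronger property in Theorem~\ref{thm intro 1} has an exact meaning.

\begin{theorem}\label{thm intro 3}
The following are equivalent for a string algebra $A$.
\begin{enumerate}[\rm(a)]
\item $A$ is domestic.
\item $\GRbar(A)$ is countable.
\item $\GR(A)$ has no subset that is order-isomorphic to $\mathbb{Q}$.
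\end{enumerate}
\end{theorem}

The difficulty in Theorem~\ref{thm intro 1} is that a representation embedding gives almost no control over the submodules of the modules in its image, so their measures cannot be computed. We therefore use only inequalities that come from monomorphisms $X\to Y^n$, because every exact functor preserves these. Over a non-domestic string algebra, we construct classes of indecomposable modules indexed by the real numbers in $(0,1)$, such that each class is cogenerated by a \emph{single} member of any later class.

Some ingredients are well known. The dichotomy of Lemma~\ref{lem dichotomy} is essentially due to Ringel \cite{Ringel95} and Schr\"oer \cite{Schroer}. Words in two bands were used by Schr\"oer \cite{Schroer} and Puninski \cite{Puninski} to produce dense chains of morphisms and of pp-formulas. The algebra of Theorem~\ref{thm intro 2} is familiar from the study of Krull--Gabriel dimension \cite{BurkePrest}. Limits of measures already appear in \cite{Ringel05,Ringel06}, and we claim no novelty for the mere existence of a tame algebra with uncountably many of them.

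\subsection{Future directions}
It is natural to ask whether Theorem~\ref{thm intro 3} holds for all finite dimensional algebras. By Theorem~\ref{thm intro 1}, all three conditions fail for wild algebras. What remains is the case of tame algebras that are not string algebras, which we do not treat.

\subsection{Structure of the article}
Section~\ref{sect 2} collects the facts on measures and string algebras that we need. The classes of modules described above are constructed in section~\ref{sect 3}, and Theorem~\ref{thm intro 1} is deduced in section~\ref{sect 4}. Section~\ref{sect 5} contains the proof of Theorem~\ref{thm intro 3}. In section~\ref{sect 6} we give two examples, the second of which proves Theorem~\ref{thm intro 2}.

\section{Background}\label{sect 2}

All modules are finite dimensional right modules, and $|M|$ is the length of $M$. We write $X\in\Sub M$ if $X$ embeds in $M^n$ for some $n$. Equivalently, no nonzero element of $X$ is killed by all morphisms $X\to M$.

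The algebra $\Lambda$ is \emph{wild} if there is a $\kb\langle x,y\rangle$-$\Lambda$-bimodule $W$, free of finite rank over $\kb\langle x,y\rangle$, such that the functor $-\otimes_{\kb\langle x,y\rangle}W$ on finite dimensional modules preserves indecomposability and reflects isomorphism classes. Note that this functor is exact.

\subsection{Gabriel--Roiter measures}
For distinct sets $I,J$ of positive integers, put $I<J$ if the least element of their symmetric difference belongs to $J$. This is a total order. Every nonempty family of sets has a supremum, and the supremum lies in the closure of the family. The \emph{truncation} $I_{\le N}=I\cap\{1,\dots,N\}$ is a weakly increasing function of $I$. A sequence converges if and only if each of its truncations is eventually constant.

\begin{definition}
The \emph{Gabriel--Roiter measure} $\mu(M)$ of a nonzero module $M$ is the maximum of the sets $\{|M_1|,\dots,|M_t|\}$, where $M_1\subsetneq\dots\subsetneq M_t$ runs over the chains of indecomposable submodules of $M$. We let $\GR(\Lambda)=\{\mu(M)\mid M \text{ indecomposable}\}$.
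\end{definition}

\begin{proposition}[\cite{Gabriel,Ringel05}]\label{prop GR}
Let $X,Y$ be nonzero modules.
\begin{enumerate}[\rm(a)]
\item If $X\subseteq Y$, then $\mu(X)\le\mu(Y)$. The inequality is strict if $Y$ is indecomposable and $X\ne Y$.
\item If $Y$ is indecomposable, then the largest element of $\mu(Y)$ is $|Y|$.
\item $\mu(X\oplus Y)=\max\{\mu(X),\mu(Y)\}$.
\end{enumerate}
In particular, $X\in\Sub Y$ implies $\mu(X)\le\mu(Y)$.
\end{proposition}

\begin{lemma}\label{lem truncation}
For $M\neq0$ and $N\ge1$, we have
\[\mu(M)_{\le N}=\max\{\mu(X)\mid X\in\Sub M,\ X \text{ indecomposable},\ |X|\le N\}.\]
\end{lemma}
\begin{proof}
Any $X$ on the right satisfies $\mu(X)=\mu(X)_{\le N}\le\mu(M)_{\le N}$. Conversely, take a chain that realizes $\mu(M)$. It starts with a simple module, so it has a last term $X$ of length at most $N$, and $\mu(X)\ge\mu(M)_{\le N}$.
\end{proof}

\subsection{String algebras}
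We follow \cite{BR87} and compose paths from left to right. A \emph{string algebra} is a finite dimensional algebra $A=\kb Q/I$ with the following properties.
\begin{itemize}
\item The ideal $I$ is generated by paths of length at least two.
\item At most two arrows start, and at most two arrows end, at each vertex.
\item For each arrow $\alpha$, there is at most one arrow $\beta$ with $\alpha\beta\notin I$, and at most one arrow $\gamma$ with $\gamma\alpha\notin I$.
\end{itemize}

A \emph{string} is a walk in $Q$, written as a word in arrows (\emph{direct letters}) and formal inverses of arrows (\emph{inverse letters}), such that no letter is followed by its inverse and neither the word nor its inverse contains a path of $I$. The axioms imply that a letter can be followed by at most one direct letter and by at most one inverse letter. The same holds for the letters that can precede it.

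A string $s$ with $\ell$ letters has \emph{positions} $0,\dots,\ell$, with the $i$th letter lying between $i-1$ and $i$. The \emph{string module} $M(s)$ has a basis $z_0,\dots,z_\ell$. An arrow $\alpha$ sends $z_{i-1}$ to $z_i$ if the $i$th letter is $\alpha$, it sends $z_i$ to $z_{i-1}$ if the $i$th letter is $\alpha^{-1}$, and it kills the other basis vectors.

A \emph{band} is a nontrivial closed string $b$, not a proper power, all of whose powers are strings. We consider bands up to rotation and inversion. For $\lambda\in\kb^*$ and $m\ge1$, the \emph{band module} $M(b,\lambda,m)$ has a copy of $\kb^m$ at each position of the cyclic word $b$. One letter acts by the Jordan block with eigenvalue $\lambda$, and the others act by the identity.

The indecomposable $A$-modules are exactly the string modules and the band modules \cite{BR87}. Hence $A$ is tame. It is \emph{domestic} if and only if it has finitely many bands.

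\subsection{Graph maps}
An interval of positions of a string is a \emph{top interval} if the letter just before it is inverse and the letter just after it is direct. It is a \emph{bottom interval} if the letter just before it is direct and the letter just after it is inverse. In both cases, no condition is imposed at an end of the string. Top intervals give quotient modules and bottom intervals give submodules.

Suppose that a top interval of $s$ and a bottom interval of $s'$ carry the same string, up to inversion. We then say that they are \emph{matched}. The associated \emph{graph map} $M(s)\to M(s')$ identifies the basis vectors of the two intervals and kills the other basis vectors of $M(s)$.

Similarly, suppose that a finite top interval $J$ of the bi-infinite periodic word ${}^\infty b^\infty$ is matched with a bottom interval of $s'$. Choose a linear form $\varphi_p$ on $\kb^m$ for one $p\in J$, and transport it along the letters of $J$ to get forms $\varphi_p$ for all $p\in J$. The associated graph map $M(b,\lambda,m)\to M(s')$ sends $x$ to $\sum_{p\in J}\varphi_p(x_{\bar p})z_{p'}$. Here $\bar p$ is the position of $b$ below $p$, and $p'$ is the position of $s'$ matched with $p$.

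\begin{theorem}[\cite{CB89,Krause}]\label{thm graph maps}
If $X$ is a string module or a band module, then $\Hom_A(X,M(s'))$ is spanned by graph maps.
\end{theorem}

\begin{corollary}\label{cor cover}
A string or band module $X$ lies in $\Sub M(s')$ if and only if each position of $X$ is covered by a top interval that is matched with a bottom interval of $s'$.
\end{corollary}
\begin{proof}
If a position is not covered, then every graph map kills the space at that position. Conversely, suppose that $x\in X$ has a nonzero component at a covered position. Each coordinate of a graph map depends on only one component of $x$, so a graph map for the covering interval, with a suitable linear form in the band case, does not kill $x$.
\end{proof}

\subsection{The valley graph}
A \emph{valley} is a string $\alpha\beta^{-1}$ with $\alpha,\beta$ arrows. A string without valleys has the form $p^{-1}p'$ for two paths $p,p'$, so there are only finitely many such strings.

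Let $\calg$ be the finite directed graph whose vertices are the valleys, and whose edges from $\alpha\beta^{-1}$ to $\gamma\delta^{-1}$ are the strings without valleys that begin with $\beta^{-1}$ and end with $\gamma$. Concatenating the edges of a directed path in $\calg$ gives a string, and the path is recovered by cutting this string in the middle of each valley. A band contains letters of both kinds, since $A$ is finite dimensional. Hence the bands are represented by the closed paths of $\calg$ that are not proper powers.

\begin{lemma}\label{lem dichotomy}
Let $A$ be a string algebra.
\begin{enumerate}[\rm(a)]
\item If $A$ is not domestic, then there are closed paths $B,C$ at the same vertex of $\calg$ with $BC\ne CB$.
\item If $A$ is domestic, then there is a finite list of \emph{patterns} $(u_0,c_1,u_1,\dots,c_h,u_h)$ such that every string has the form $u_0c_1^{n_1}u_1\cdots c_h^{n_h}u_h$ for one of the patterns and some $n_1,\dots,n_h\ge0$.
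\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that some vertex is the source of two edges inside its strongly connected component. Extend them to closed paths $B,C$ that return to this vertex only at their ends. Then $BC\ne CB$. The paths $B^nC$ are not proper powers, so there are infinitely many bands.

Otherwise, every strongly connected component is a cycle or a vertex without loops. Then there are finitely many bands. Moreover, a directed path never returns to a component that it has left, so the directed paths are described by finitely many patterns. A string with a valley is such a path, possibly trivial, with a string without valleys attached at each end. This gives the list in (b).
\end{proof}

\section{Sparse words}\label{sect 3}

In this section, $A$ is a non-domestic string algebra.

\subsection{Modules associated to binary words}
Take $B,C$ as in Lemma~\ref{lem dichotomy}(a), based at the valley $\alpha\beta^{-1}$. The strings $BC$ and $CB$ are distinct and of equal length. Both begin with $\beta^{-1}$ and end with $\alpha$.

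After their longest common prefix, one of them continues with a direct letter and the other with an inverse letter. Call the first $L_0$ and the second $L_1$. Before their longest common suffix, one of them has an inverse letter and the other a direct letter. Call the first $R_0$ and the second $R_1$. Define two \emph{blocks}
\[b_0=L_0R_0\qquad\text{and}\qquad b_1=L_1R_1.\]
For a nonempty word $w=w_1\cdots w_n$ in the letters $0$ and $1$, let
\[M[w]=M(b_{w_1}\cdots b_{w_n}).\]
This is a string module, hence indecomposable. A \emph{factor} of $w$ is a nonempty subword of consecutive letters.

\begin{lemma}\label{lem flip}
Let $w=w_1\cdots w_n$ and $1\le a\le i\le c\le n$.
\begin{enumerate}[\rm(a)]
\item $M[w_a\cdots w_c]$ is a submodule of $M[w]$.
\item Let $w'$ be obtained from $w_a\cdots w_c$ as follows. On the left, either $a=1$ and nothing is changed, or $a<i$ and $w_a=0$ is changed to $1$. On the right, either $c=n$ and nothing is changed, or $c>i$ and $w_c=0$ is changed to $1$. Then there is a graph map $M[w]\to M[w']$ whose interval contains all positions of the $i$th block.
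\end{enumerate}
\end{lemma}
\begin{proof}
Every block begins with an inverse letter and ends with a direct letter. Therefore consecutive blocks form a bottom interval, which proves (a).

For (b), consider the following interval in both strings. It begins at position $0$ if nothing is changed on the left. Otherwise it begins in block $a$, at the start of the longest common suffix of $b_0$ and $b_1$. It ends at the last position if nothing is changed on the right. Otherwise it ends in block $c$, at the end of the longest common prefix of $b_0$ and $b_1$.

The two intervals carry the same string. By the choice of $R_0$ and $L_0$, we get a top interval for $w$. By the choice of $R_1$ and $L_1$, we get a bottom interval for $w'$.
\end{proof}

\subsection{A cogenerator for the sparse words}

\begin{definition}
Let $0<q<1$ be a real number. For a binary word $f$ of length $|f|$ with $|f|_1$ letters equal to $1$, put
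\[d_q(f)=|f|_1-q|f|.\]
A nonempty word $w$ is \emph{$q$-sparse} if $d_q(f)\le1$ for every factor $f$ of $w$. We denote the set of $q$-sparse words by $\calw_q$.
\end{definition}

The word $0$ lies in $\calw_q$, and $w\in\calw_q$ implies $w0\in\calw_q$. In particular, the modules $M[w]$ with $w\in\calw_q$ have unbounded length.

\begin{proposition}\label{prop cogenerator}
Let $0<q<r<1$. There is a word $y\in\calw_r$ such that $M[w]\in\Sub M[y]$ for all $w\in\calw_q$.
\end{proposition}
\begin{proof}
Choose positive integers $N,K$ with $N(r-q)\ge1$ and $Kr\ge1$. List the $r$-sparse words of length at most $4N$ as $y_1,\dots,y_h$, and put
\[y=y_1\,0^K\,y_2\,0^K\cdots 0^K\,y_h.\]
A factor $f$ of $y$ that meets $t\ge1$ of the $y_j$ contains $t-1$ complete separators $0^K$, so $d_r(f)\le t-(t-1)=1$. A factor that meets no $y_j$ has $d_r(f)<0$. Hence $y\in\calw_r$.

Let $w=w_1\cdots w_n\in\calw_q$. Each factor $f$ of $w$ satisfies $d_r(f)\le1-(r-q)|f|$. Thus
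\begin{equation}\label{eq slack}
d_r(f)\le0\ \text{ if } |f|\ge N,\qquad d_r(f)\le-1\ \text{ if } |f|\ge2N.
\end{equation}

Call an index $j$ \emph{right free} if $d_r(f)\le0$ for all factors $f$ ending at $j$, and \emph{left free} if $d_r(f)\le 0$ for all factors $f$ starting at $j$. In either case $w_j=0$, because $d_r(1)>0$.

We claim that any $N$ consecutive indices $e+1,\dots,e+N$ include a right free one. Put $H(j)=d_r(w_1\cdots w_j)$ and $H(0)=0$. By \eqref{eq slack}, we have $H(e+N)\le H(j)$ for all $j\le e$. So the minimum of $H$ on $\{0,\dots,e+N\}$ is attained at an index $j>e$, and this index is right free. By reversing $w$, we see that the same $N$ indices also include a left free one.

Now fix $i\in\{1,\dots,n\}$. We choose $a$, $c$ and a word $w'$ as in Lemma~\ref{lem flip}(b).
\begin{itemize}
\item If $i-2N+1\ge1$, take a left free index $a$ with $i-2N+1\le a\le i-N$ and change $w_a$ to $1$. Otherwise take $a=1$ and change nothing on the left.
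\item If $i+2N-1\le n$, take a right free index $c$ with $i+N\le c\le i+2N-1$ and change $w_c$ to $1$. Otherwise take $c=n$ and change nothing on the right.
\end{itemize}
The word $w'$ has length at most $4N$. We check that it is $r$-sparse. A factor with no changed letter is a factor of $w$. A factor with exactly one changed letter comes from a factor of $w$ that starts at a left free index or ends at a right free index, so its value of $d_r$ is at most $0+1$. A factor with two changed letters has length greater than $2N$, so its value is at most $-1+2$ by \eqref{eq slack}.

Therefore $w'$ is one of the $y_j$. Lemma~\ref{lem flip} gives a morphism
\[g_i\colon M[w]\longrightarrow M[w']\subseteq M[y]\]
which kills no vector having a nonzero coordinate in the $i$th block. Every position lies in some block, so $(g_1,\dots,g_n)\colon M[w]\to M[y]^n$ is injective.
\end{proof}

\section{Wild algebras have infinitely many segments}\label{sect 4}

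We now transfer Proposition~\ref{prop cogenerator} to other algebras.

\begin{theorem}\label{thm transfer}
Let $A$ be a non-domestic string algebra, and let $F\colon\modu A\to\modu\Lambda$ be an exact functor that sends indecomposable modules to indecomposable modules. Then $\GR(\Lambda)$ contains an ordered copy of $\mathbb{Q}$, and $\GRbar(\Lambda)$ contains an ordered copy of $\mathbb{R}$.
\end{theorem}
\begin{proof}
For $0<q<1$, define
\[\gamma_q=\sup\{\mu(FM[w])\mid w\in\calw_q\}\in\GRbar(\Lambda).\]
Let $q<r$, and take $y\in\calw_r$ as in Proposition~\ref{prop cogenerator}. Since $F$ is exact, $FM[w]\in\Sub FM[y]$ for all $w\in\calw_q$. By Proposition~\ref{prop GR}, we get $\gamma_q\le\mu(FM[y])$.

The word $y0$ also lies in $\calw_r$, and $M[y]$ is a proper submodule of $M[y0]$. The functor $F$ sends nonzero modules to nonzero modules, so it does not kill the quotient. Hence $FM[y]$ is a proper submodule of the indecomposable module $FM[y0]$, and
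\begin{equation}\label{eq chain}
\gamma_q\ \le\ \mu(FM[y])\ <\ \mu(FM[y0])\ \le\ \gamma_r.
\end{equation}
Thus $q\mapsto\gamma_q$ is strictly increasing, which gives the copy of $\mathbb{R}$.

Choose pairwise disjoint intervals $[q_t,r_t]\subset(0,1)$ of positive length, indexed in increasing order by $t\in\mathbb{Q}$. For instance, take the closures of the intervals removed in the construction of the Cantor set. By \eqref{eq chain}, there is $I_t\in\GR(\Lambda)$ with $\gamma_{q_t}\le I_t<\gamma_{r_t}$. The map $t\mapsto I_t$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm intro 1}]
The algebra $\Gamma=\kb\langle x,y\rangle/(xy,yx,x^3,y^3)$ is a string algebra. It is not domestic, since $(x^{-1}y)^nx^{-2}y^2$ is a band for every $n\geq 1$. The category $\modu\Gamma$ is a full exact subcategory of the finite dimensional $\kb\langle x,y\rangle$-modules. If $\Lambda$ is wild, we may therefore apply Theorem~\ref{thm transfer} to the restriction of $-\otimes_{\kb\langle x,y\rangle}W$ to $\modu\Gamma$.

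Any two members of an ordered copy of $\mathbb{Q}$ have infinitely many measures between them. So they lie in different segments.
\end{proof}

\begin{remark}
Proposition~\ref{prop GR} holds over every Artin algebra, and the proof of Theorem~\ref{thm transfer} uses nothing else about $\Lambda$. Hence that theorem holds for every Artin algebra $\Lambda$.
\end{remark}

\section{Domestic string algebras}\label{sect 5}

In this section we show that a domestic string algebra has only countably many limits of measures. We treat string modules and band modules separately.

\subsection{Limits of string modules}

\begin{proposition}\label{prop strings}
If $A$ is a domestic string algebra, then the set of measures of string modules has countable closure.
\end{proposition}
\begin{proof}
Let $\gamma=\lim_n\mu(M(s_n))$. By Corollary~\ref{cor cover}, the condition $M(b,\lambda,m)\in\Sub M(s_n)$ depends on $b$ and $s_n$, but not on $\lambda$ or $m$. There are finitely many bands, and finitely many patterns in Lemma~\ref{lem dichotomy}(b). After passing to a subsequence, we may assume the following.
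\begin{enumerate}[(i)]
\item The set of bands whose modules lie in $\Sub M(s_n)$ does not depend on $n$.
\item All $s_n$ have the same pattern.
\item Each exponent in this pattern is either constant or tends to infinity.
\end{enumerate}
There are countably many choices for the set of bands, the pattern, and the limits of the exponents in $\{0,1,\dots,\infty\}$. It suffices to show that these data determine $\gamma$.

Fix $N$, and mark both ends of $s_n$ by an additional symbol. The set of subwords of length at most $N+2$ of the marked word does not change when an exponent larger than $N+2$ is increased. So, for large $n$, this set is determined by the data. It tells us which strings with fewer than $N$ letters are carried by bottom intervals of $s_n$. By Corollary~\ref{cor cover}, it therefore determines the string modules of length at most $N$ in $\Sub M(s_n)$. The band modules in $\Sub M(s_n)$ are given by (i). Lemma~\ref{lem truncation} now shows that the data determine $\gamma_{\le N}$.
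\end{proof}

\subsection{Limits of band modules}
We need a bound that is uniform in the parameter $\lambda$.

\begin{lemma}\label{lem uniform}
Let $b$ be a band with $\ell$ letters, let $N\ge1$, and put $e=N\ell$. Then
\[\mu(M(b,\lambda,m))_{\le N}=\mu(M(b,\lambda,e+1))_{\le N}\]
for all $\lambda\in\kb^*$ and all $m>e$.
\end{lemma}
\begin{proof}
Let $X$ be a module with $|X|\le N$. By Lemma~\ref{lem truncation}, it suffices to show that the common kernel of all morphisms $X\to M(b,\lambda,m)$ is the same for all $m>e$.

Put $O=\kb[[t]]$. The module $M(b,\lambda,m)$ has a copy of $O/t^m$ at each position, one letter acting by $\lambda+t$ and the others by $1$. A family of linear maps from the vertex spaces of $X$ to those of $M(b,\lambda,m)$ is a vector in $(O/t^m)^c$, where $c\le e$ does not depend on $m$. It is a morphism if and only if it is killed by a certain matrix $D$. This matrix is independent of $m$, and its entries are polynomials of degree at most one in $t$.

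All minors of $D$ have degree at most $e$. This has two consequences. First, the nonzero elementary divisors of $D$ over $O$ divide $t^e$. By the Smith normal form, the solutions modulo $t^m$ are exactly the vectors
\[f+t^{m-e}g,\qquad\text{where } f,g\in O^c,\quad Df=0,\quad Dg\equiv0\pmod{t^e}.\]
Second, by Cramer's rule, the kernel of $D$ over $\kb((t))$ is spanned by polynomial vectors of degree at most $e$.

An element $x\in X$ thus lies in the common kernel if and only if $g(x)\equiv0\pmod{t^e}$ for all such $g$, and $f(x)\equiv0\pmod{t^m}$ for all such $f$. If $f$ is polynomial of degree at most $e<m$, then the last congruence says that $f(x)=0$. These vectors span the kernel, so the second condition is equivalent to $f(x)=0$ for all $f$. Neither condition depends on $m$.
\end{proof}

\begin{proposition}\label{prop bands}
For each band $b$, the set of measures of the modules $M(b,\lambda,m)$ has countable closure.
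\end{proposition}
\begin{proof}
Fix $m$. The existence of a chain of indecomposable submodules of $M(b,\lambda,m)$ with prescribed lengths is a first order condition on $\lambda$, since indecomposability means the absence of nontrivial idempotent endomorphisms. By quantifier elimination for algebraically closed fields, such a condition defines a finite or cofinite subset of $\kb^*$. There are finitely many possible sets of lengths. Hence there are a measure $I_m$ and a finite set $E_m\subset\kb^*$ such that $\mu(M(b,\lambda,m))=I_m$ for $\lambda\notin E_m$. The union $E$ of all $E_m$ is countable.

Let $\gamma=\lim_n\mu(M(b,\lambda_n,m_n))$. If the $m_n$ have a bounded subsequence, then $\gamma$ is a finite set, and there are countably many of these. So assume that $m_n\to\infty$. After passing to a subsequence, the $\lambda_n$ are either all equal or pairwise distinct. By Lemma~\ref{lem uniform}, for each $N$ and all large $n$,
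\[\gamma_{\le N}=\mu(M(b,\lambda_n,N\ell+1))_{\le N}.\]
If the $\lambda_n$ are all equal to some $\lambda\in E$, then $\gamma$ is determined by $\lambda$. In all other cases, $\gamma_{\le N}=(I_{N\ell+1})_{\le N}$ for every $N$, which leaves a single possibility for $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm intro 3}]
A domestic string algebra has finitely many bands, so (a) implies (b) by Propositions~\ref{prop strings} and~\ref{prop bands}.

If $(I_t)_{t\in\mathbb{Q}}$ is a strictly increasing family in $\GR(A)$, then the sets $\sup_{t<\rho}I_t$, for $\rho\in\mathbb{R}$, are distinct elements of $\GRbar(A)$. Thus (b) implies (c).

Finally, (c) implies (a) by Theorem~\ref{thm transfer}, applied to the identity functor.
\end{proof}

\section{Examples}\label{sect 6}

\subsection{First example: a local algebra}
We illustrate section~\ref{sect 3} with the algebra $\Gamma$ from the proof of Theorem~\ref{thm intro 1}. Here one can use the shorter blocks
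\[b_0=x^{-1}y\qquad\text{and}\qquad b_1=x^{-2}y^2.\]
Both are closed paths at the valley $yx^{-1}$. After the common prefix $x^{-1}$, the block $b_0$ has a direct letter and $b_1$ an inverse letter. Before the common suffix $y$, the block $b_0$ has an inverse letter and $b_1$ a direct letter. These are the only properties used in Lemma~\ref{lem flip}.

The module $M[0^n]$ has length $2n+1$. Apply Lemma~\ref{lem flip}(b) with $a=i-1$ and $c=i+1$, as long as these indices exist. The resulting words $w'$ are factors of $101$. So all the modules $M[0^n]$ are cogenerated by the single module $M[101]$ of length $11$. Proposition~\ref{prop cogenerator} refines this observation: by placing the two new letters $1$ far apart, one needs only an arbitrarily small increase in the density of ones.

\subsection{Second example: a domestic gentle algebra}
Let $A$ be given by the quiver
\[1\ \underset{b}{\overset{a}{\rightrightarrows}}\ 2\ \xrightarrow{\ e\ }\ 3\ \underset{d}{\overset{c}{\rightrightarrows}}\ 4\]
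bound by the relations $ae=0$ and $ed=0$. This is a gentle algebra.

In a string, the letter $e$ can only be followed by an initial part of $cd^{-1}cd^{-1}\cdots$. Hence no band contains $e$ or $e^{-1}$. The only bands are $ab^{-1}$ and $cd^{-1}$, and $A$ is domestic.

For $i,j\ge0$, let $X_{i,j}$ be the representation with bases
\[p_0,\dots,p_i;\qquad q_0,\dots,q_i;\qquad r_0,\dots,r_j;\qquad s_0,\dots,s_j\]
at the vertices $1,2,3,4$, and with maps
\[a\colon p_h\mapsto q_{h+1},\qquad b\colon p_h\mapsto q_h,\qquad c\colon r_h\mapsto s_h,\qquad d\colon r_h\mapsto s_{h-1},\]
where $q_{i+1}=0$ and $s_{-1}=0$. The arrow $e$ sends $q_0$ to $r_0$ and kills $q_1,\dots,q_i$. This is the string module of $(ba^{-1})^i\,bec\,(d^{-1}c)^j$, and its length is $2i+2j+4$. Put
\[J_i=\{1,2\}\cup\{3,5,\dots,2i+3\}\cup\{2i+4\}.\]

\begin{lemma}\label{lem socle}
If a submodule $U$ of $X_{i,j}$ satisfies $|U|\ge2|\soc U|+2$, then $|U|\ge2i+4$.
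\end{lemma}
\begin{proof}
Let $u_v=\dim U_v$. The maps $b$ and $c$ are injective, so $u_1\le u_2$ and $u_3\le u_4$. The socle of $U$ is $(U_2\cap\ker e)\oplus U_4$, and $e$ has rank one. Therefore
\[|U|\ \le\ 2u_2+2u_4\ \le\ 2|\soc U|+2.\]
By hypothesis both inequalities are equalities. So $u_1=u_2$, and $e$ does not vanish on $U_2$.

Since $b$ maps $U_1$ onto $U_2$, the space $U_2$ is stable under the shift $q_h\mapsto q_{h+1}$. It contains a vector with nonzero coefficient at $q_0$, so it is the whole space. Thus $u_1=u_2=i+1$. Moreover, $U$ contains $r_0$ and $s_0$.
\end{proof}

\begin{proposition}\label{prop example}
We have $\mu(X_{i,j})_{\le2i+4}=J_i$ for all $i,j\ge0$.
\end{proposition}
\begin{proof}
The chain of submodules
\[\langle s_0\rangle\subset\langle r_0\rangle\subset\langle q_0\rangle\subset\langle p_0\rangle\subset\langle p_0,p_1\rangle\subset\dots\subset\langle p_0,\dots,p_i\rangle\]
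consists of string modules, and its set of lengths is $J_i$. Hence $\mu(X_{i,j})_{\le2i+4}\ge J_i$.

Suppose that the inequality is strict. The least element of the symmetric difference is then a number $2h+4$ with $0\le h<i$. So $X_{i,j}$ has a chain of indecomposable submodules whose set of lengths is $J_h$. Let $U$ be its last term.

If $0\ne V\subsetneq V'$ and $V'$ is indecomposable, then $V+\soc V'\ne V'$, since otherwise $V$ would have a semisimple complement. Consequently
\[|\soc V'|-|\soc V|\ \le\ |V'|-|V|-1.\]
Our chain starts with a simple module. It has $h$ steps of size two, and its other steps have size one. It follows that $|\soc U|\le h+1$, and so $|U|=2h+4\ge2|\soc U|+2$. Lemma~\ref{lem socle} gives $h\ge i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm intro 2}]
By Proposition~\ref{prop example}, we have $J_i=\mu(X_{i,0})\in\GR(A)$. Let $i\ge1$. The sets $J_{i-1}$ and $\mu(X_{i,j})$ first differ at $2i+2$, which belongs to $J_{i-1}$. Therefore
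\[J_i\ \le\ \mu(X_{i,j})\ <\ J_{i-1}\qquad\text{for all } j\ge0.\]
For fixed $i$, the measures $\mu(X_{i,j})$ are pairwise distinct, because their largest elements $2i+2j+4$ are. So infinitely many measures lie between $J_i$ and $J_{i-1}$. The measures $J_0>J_1>J_2>\cdots$ thus belong to pairwise different segments.
\end{proof}

\end{document}
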